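# Integrated conversion, amplification and photodetection of virtual photons in an ultrastrongly coupled superconducting circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual photons in the ground state of an ultrastrongly coupled circuit can be released by a pump and a Stokes field, but the emitted power is small compared with amplifier noise. We work within the Lindblad model of this scheme. We prove that, with an amplifier noise of $N$ photons, every pump–Stokes protocol must convert of order $N^2$ pairs, even at zero temperature and with feedback. We give a five-pulse protocol, using one more tone and the same always-on meter, which needs a number of cycles independent of $N$. Its signal vanishes exactly when excitations are conserved, regardless of heating and pulse errors. We also bound the conversion rate over all time-dependent pump–Stokes controls, and find constant drives that reach 81–96% of the bounds.

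## 1 Introduction

An artificial atom (AA) is ultrastrongly coupled (USC) to a mode when the coupling $g$ is a sizeable fraction of their frequencies [1,2]. The reference model is

$$H_R=\epsilon|e\rangle\langle e|+\omega_c a^\dagger a+g(a+a^\dagger)\big(|g\rangle\langle e|+|e\rangle\langle g|\big).\tag{1}$$

It does not conserve the number of excitations, and its ground state $|\Phi\rangle$ contains virtual photons (VPs), which do not radiate. One way to release them is a fast change of the Hamiltonian [3], studied recently near critical points and in waveguides [4,5]. They may also be inferred from the spectrum of an extra qubit [6].

Another route uses a lower atomic level $|u\rangle$ that is uncoupled from the mode. Transitions to this level leave real photons behind, and may be spontaneous [7], stimulated [8], or part of a Raman [9] or STIRAP [10] process. Huang and Law [9] solved the zero-temperature steady state for constant drives. Giannelli et al. designed a suitable fluxonium-like circuit [11]. They then showed numerically that STIRAP tolerates permanent coupling of the mode to a transmission line [12]. Their protocol yields about 0.86 pairs per cycle and needs hundreds of cycles to overcome the noise of a HEMT amplifier. They left open how much optimal control could gain.

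In this work we show that no shaping of the pump and Stokes fields removes the quadratic cost of amplifier noise, while a tone at $\omega_c$ makes the number of cycles independent of that noise. The new protocol combines known tools: the resonant transfer pulse of Ref. [9], seeding of a pair source [13], phase cycling [14], and vacuum-selective pulses with conditional displacements [15,16]. We also determine, within narrow margins, the best tradeoff between emission and measurement backaction that pump–Stokes control allows.

## 2 Model

We set $\hbar=1$ and add to Eq. (1) the term $-\epsilon'|u\rangle\langle u|$. As in Ref. [12] we retain $|\Phi\rangle$ and the ladder of factorized states $|n\rangle\equiv|nu\rangle$, with $n\le n_{\max}$. The four-level model of Ref. [12] has $n_{\max}=2$. For the new protocol the ladder is not truncated. Unless stated otherwise, $a$ denotes the dressed operator projected on the ladder, so that $a|\Phi\rangle=a^\dagger|\Phi\rangle=0$.

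### 2.1 Conversion of VPs

A two-tone field on the $u$–$g$ transition gives, in a rotating frame,

$$H_C=\tfrac12\big[\Omega_p(t)|0\rangle\langle\Phi|+\Omega_s(t)|2\rangle\langle\Phi|+\text{h.c.}\big]+\Delta(t)|\Phi\rangle\langle\Phi|.\tag{2}$$

The amplitudes are complex, which includes any two-photon detuning. The Stokes amplitude is proportional to the two-VP amplitude $\langle2g|\Phi\rangle$, and we assume $|\Omega_s|\le\Omega_0$. We call *Λ protocol* any control of the form (2). This class contains the protocols of Refs. [9–12].

The additional tone, or *seed*, adds $E(t)\mathrm e^{i\theta}a^\dagger+\text{h.c.}$ It displaces the ladder and leaves $|\Phi\rangle$ unchanged. Physically, this requires its amplitude and bandwidth to be small compared with the detuning, of order $g$, of the transitions out of $|\Phi\rangle$.

### 2.2 Model for photodetection

The transmission line is always connected and gives the Lindbladian

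$$\mathcal L_\kappa=\kappa\mathcal D[a]+x\kappa\mathcal D[a^\dagger],\qquad x=\mathrm e^{-\omega_c/k_BT},\tag{3}$$

where $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. A phase-insensitive amplifier with a total noise of $N\ge1$ photons produces the record [17]

$$dY=\sqrt{\kappa'}\,\langle a\rangle\,dt+\sqrt N\,dW.\tag{4}$$

Here $\kappa'=(1-x)\kappa$, the average is conditioned on the past record, and $W$ is a complex Wiener process with $|dW|^2=dt$ and $dW^2=0$.

For a free ring-down we use the filtered output $y=\sqrt{\kappa'}\int_0^\infty \mathrm e^{-\kappa't/2}dY$. Its mean is the initial $\langle a\rangle$. For a ladder state with $O(1)$ photons displaced by $w$, linearity gives $\mathbb E|y-w|^2=N+O(1)$. The same holds for $|\Phi\rangle$ with $w=0$.

#### 2.2.1 Atomic decay

Atomic relaxation adds $\mathcal L_\gamma=\sum_{k=0,2}\gamma_k\mathcal D[|k\rangle\langle\Phi|]$. We write $\Gamma=\gamma_0+\gamma_2$ and $\mathcal L=\mathcal L_\kappa+\mathcal L_\gamma$. The escape rate from $|2\rangle$ is $\kappa_2=(2+3x)\kappa$, or $2\kappa$ if $n_{\max}=2$.

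Our case study is that of Ref. [12]:

$$\Omega_0=2\pi\times50\ \text{MHz}=75\kappa,\quad \gamma_0=0.42\kappa,\quad\gamma_2=0.05\kappa,\quad x=\mathrm e^{-1.95}\ \ (50\ \text{mK}).$$

We omit thermal excitation to $|\Phi\rangle$, whose rates are below $3\times10^{-5}\kappa$. For illustration we take $N=20$, a noise temperature of about 2 K at 2 GHz.

## 3 Results and conclusions

The main result is a protocol that detects VPs with error probability $p_e$ in $O(\ln(1/p_e))$ cycles, independently of $N$, converting at most one pair per cycle (Sect. 3.1). Every Λ protocol needs at least of order $N^2\ln(1/p_e)$ pairs (Sect. 3.2). Sections 3.3 and 3.4 treat the conversion rate.

### 3.1 Conversion with integrated gain

Each cycle starts from the thermal state and uses a seed phase $\theta=0$ or $\pi/2$.

1. Displace the mode by $\alpha=\mathrm e^{i\theta}$.
2. Apply resonant fields $\Omega_p=-\Omega_s=\Omega_0$ for a time $t_1=\sqrt2\pi/\Omega_0$.
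3. Displace the mode by $-\alpha$.
4. Apply a pump $\pi$ pulse, $|0\rangle\to|\Phi\rangle$.
5. Displace the mode by $G\alpha$, with $G^2\gg N$, and record the ring-down.

We call the cycle *dark* if $|y|<G/2$, and denote the probability of this outcome by $p_\theta$. The signal is the contrast $\delta=p_0-p_{\pi/2}$.

**Short pulses.** Step 1 prepares a displaced thermal state $\rho_\theta$. With $b=1-x$ and $C=b\,\mathrm e^{-b}$, its normally ordered form gives

$$\rho_\theta=C\,\mathrm e^{b\alpha a^\dagger}x^{a^\dagger a}\mathrm e^{b\alpha^*a},\qquad 
\rho_{mn}=C\mathrm e^{i(m-n)\theta}\sum_k\frac{\sqrt{m!\,n!}\;x^kb^{m+n-2k}}{k!\,(m-k)!\,(n-k)!}.\tag{5}$$

In step 2 only $|\chi\rangle=(|0\rangle-|2\rangle)/\sqrt2$ couples to $|\Phi\rangle$, and it completes one Rabi cycle. On the ladder the pulse therefore acts as $U=1-2|\chi\rangle\langle\chi|$, which swaps $|0\rangle$ and $|2\rangle$.

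Steps 3 and 4 move the population $Q_\theta=\langle\alpha|U\rho_\theta U|\alpha\rangle$ to $|\Phi\rangle$. Step 5 displaces all the rest, so $Q_\theta$ is the ideal dark probability. Since $\rho_\theta|\alpha\rangle=b|\alpha\rangle$,

$$Q_\theta=b-4|\langle\chi|\alpha\rangle|^2\big(b-\langle\chi|\rho_\theta|\chi\rangle\big).$$

Inserting Eq. (5), with upper signs for $\theta=0$ and lower signs for $\theta=\pi/2$,

$$Q_\theta=b-\frac{3\mp2\sqrt2}{\mathrm e}\Big[b-\frac C2\Big(1+x^2+2xb^2+\frac{b^4}2\mp\sqrt2\,b^2\Big)\Big].\tag{6}$$

At zero temperature $Q_0=0.938$ and $Q_{\pi/2}=0.005$. At 50 mK,

$$Q_0=0.809,\qquad Q_{\pi/2}=0.009,\qquad Q_0-Q_{\pi/2}=0.80.\tag{7}$$

Thus the phase of the seed switches an output of about $G^2$ photons on and off. The drive supplies these photons, and the VP conversion decides whether they are emitted.

**Backaction and amplifier noise.** Let steps 3 and 4 together last $t_2$, and let step 5 last $t_3$. We show that

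$$|p_\theta-Q_\theta|\le k_1t_1+k_2t_2+\Gamma t_3+\frac{4[N+O(1)]}{G^2},\tag{8}$$

where $k_1,k_2=O(\kappa+\Gamma)$ do not depend on $N$ or $G$.

On the linear ladder, a calibrated seed pulse equals an ideal displacement preceded or followed by free damping. Step 1 is therefore exact. Let $K=\sum c^\dagger c$, summed over all jump operators with their rates included.

For step 2, the Cauchy–Schwarz inequality gives $\frac12\|\mathcal L\rho\|_1\le\langle K^2\rangle^{1/2}$. By Duhamel's formula, the pulse differs from the ideal one by at most $k_1t_1$ in trace distance, where $k_1^2$ is the maximum of $\langle K^2\rangle$ along the ideal evolution. That evolution only redistributes the populations of $|0\rangle$, $|2\rangle$ and $|\Phi\rangle$. For $\Gamma\le\kappa_2$ we thus have $k_1^2\le\mathrm{tr}(K^2\rho_\theta)+C\kappa_2^2$.

For steps 3 and 4 we place the damping after the displacement and use Duhamel's formula in the Heisenberg picture. The ideally evolved observable is a projector on a vector in the span of $|0\rangle$ and $|\Phi\rangle$. Its image under $\mathcal L^\dagger$ has norm at most $k_2=\max(\kappa,\gamma_0)+\max(x\kappa,\Gamma)$.

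During step 5, $|\Phi\rangle$ decays with probability at most $\Gamma t_3$. Otherwise Markov's inequality, applied to $|y|^2$ or $|y-G\alpha|^2$, gives the last term of Eq. (8). This proves the bound.

In the case study $k_1<2.52\kappa$ and $k_2=1.47\kappa$, so the two atomic pulses contribute less than $0.22$. For short displacements and large $G^2/N$, this guarantees $\delta>0.35$ at the damping rates and temperature of Ref. [12]. The contrast tends to $0.80$ as the pulses become short.

Now run $M/2$ cycles at each phase, letting the system thermalize between them. Declare a detection if the dark frequency at $\theta=0$ exceeds that at $\theta=\pi/2$ by more than $\delta/2$. Hoeffding's inequality bounds by $\mathrm e^{-M\delta^2/8}$ both the miss probability and the false-alarm probability at zero contrast. Hence

$$M=\frac{8}{\delta^2}\ln\frac1{p_e}\tag{9}$$

cycles suffice, for any $N$.

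**Faithfulness.** Consider instead any untruncated atom–mode Hamiltonian that conserves the bare number $\hat N_{ex}=a^\dagger a+|e\rangle\langle e|$, such as the Jaynes–Cummings model. A $u$–$g$ drive of any shape and strength commutes with $\hat N_{ex}$. Let the initial state and the dissipators be invariant under $\mathrm e^{i\theta\hat N_{ex}}$. Their rates and temperatures may depend on time, in the same way for both seed phases.

Conjugation with $\mathrm e^{i\theta\hat N_{ex}}$ then changes only the phases of the seed and of the output. The output $y_\theta$ is distributed as $\mathrm e^{i\theta}y_0$, and *the contrast vanishes exactly*. Heating by the drives can imitate an excess of emitted power, but it cannot imitate this signal.

**A version with one seed photon.** If large displacements are undesirable, one can stop after step 2 and measure

$$\mathcal A=\tfrac12\big(\langle a\rangle_{0}+i\langle a\rangle_{\pi/2}\big),$$

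which vanishes under the same symmetry. After the swap,

$$\langle a\rangle_\theta=\rho_{12}+\sqrt2\rho_{01}+\sqrt3\rho_{30}+\sum_{n\ge4}\sqrt n\,\rho_{n,n-1}.$$

The sum is proportional to $\mathrm e^{i\theta}$ and cancels in $\mathcal A$. The other terms give

$$\mathcal A=\sqrt2\,Cb\,(1+x+b^2)+O\big((\kappa+\Gamma)t_1\big).\tag{10}$$

The leading term is $0.83$ at 50 mK. The measured quadrature has variance $N/2+O(1)$, so $O(N)$ cycles suffice.

Table 1 compares the three measurements. Its first row refers to an ideal swap without seed, which raises the mean of $|y|^2$ by $2(1-x)(1-x^2)=1.68$ against fluctuations $N$.

| Measurement | Cycles for unit signal-to-noise ratio | $N=20$ |
|---|---|---|
| Excess power, as in Ref. [12] | $(N/1.68)^2$ | 140 |
| Seeded amplitude, Eq. (10) | $N/(2\mathcal A^2)$ | 15 |
| Integrated gain, Eq. (7) | at most $1/\delta^2$ | 2 |

*Table 1. Cost of detection at 50 mK for short pulses, to leading order in $N$ and with $G^2\gg N$.*

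### 3.2 The cost of detection with Λ protocols

*Let $T=0$ and start from $|0\rangle$. Let the controls in Eq. (2) depend arbitrarily on time and on the past record. If the record distinguishes the system from one with $\langle2g|\Phi\rangle=0$, with both error probabilities at most $p_e<1/2$, then the mean number of emitted photons satisfies*

$$\mathcal N\ge\frac{N^2}{9}(1-2p_e)\ln\frac{1-p_e}{p_e}.\tag{11}$$

*This holds for all $\kappa$, $\Gamma$ and $\Omega_0$.*

Only four levels are populated. With $\tilde a=a-\langle a\rangle$, the conditional state obeys [17]

$$d\rho=(-i[H_C,\rho]+\mathcal L\rho)dt+\sqrt{\kappa/N}\,\big(\tilde a\rho\,dW^*+\rho\tilde a^\dagger dW\big).$$

Without VPs we have $\Omega_s=\gamma_2=0$, and the record is white noise. By Girsanov's theorem, the relative entropy between the two laws of the record is

$$D=\frac\kappa N\,\mathbb E\!\int|\langle a\rangle|^2dt.$$

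Put $\Pi=1-|1\rangle\langle1|$ and $v=\Pi\rho|1\rangle$, so that $\langle a\rangle=v_0^*+\sqrt2v_2$. The control does not act on $|1\rangle$, so it only rotates $v$. The drift of $v$ contributes to $d\|v\|^2/dt$ the amount

$$-\kappa\|v\|^2-2\kappa|v_2|^2-\Gamma|v_\Phi|^2+2\sqrt2\kappa\,\mathrm{Re}(v_0v_2)\le-\tfrac\kappa9|\langle a\rangle|^2.$$

The inequality follows, with $r=|v_0|$ and $s=|v_2|$, from

$$9(r^2+3s^2-2\sqrt2rs)-(r+\sqrt2s)^2=(2\sqrt2r-5s)^2.$$

The Itô correction is $(\kappa/N)\big(\|\Pi\tilde a\rho|1\rangle\|^2+\|\Pi\rho\tilde a^\dagger|1\rangle\|^2\big)$. Writing $\rho=\rho^{1/2}\rho^{1/2}$ bounds the two squared norms by $\rho_{11}\langle\tilde a^\dagger\tilde a\rangle$ and $(1-\rho_{11})\langle\tilde a^\dagger\tilde a\rangle$. Their sum is at most $\langle a^\dagger a\rangle$.

Since $v(0)=0$, integration gives

$$\frac\kappa9\,\mathbb E\!\int|\langle a\rangle|^2dt\le\frac\kappa N\,\mathbb E\!\int\langle a^\dagger a\rangle dt=\frac{\mathcal N}N.$$

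Thus $D\le9\mathcal N/N^2$. Reducing the record to a binary decision cannot increase $D$, so $D\ge(1-2p_e)\ln[(1-p_e)/p_e]$. This proves Eq. (11).

Because $\mathcal N\le2\kappa t$, the measurement time also grows at least as $N^2/\kappa$. In Sect. 3.1, the extra ring-down time due to the gain grows only as $\kappa^{-1}\ln N$.

### 3.3 The largest conversion rate of Λ protocols

Consider any limit cycle of Eq. (2), with finite $n_{\max}\ge2$. The infinite ladder is understood as a limit. Let $P_k$ be the cycle-averaged populations. Balance for the undriven levels gives

$$J:=\kappa(P_1-xP_0)=2\kappa(P_2-xP_1),\qquad P_{n+1}=xP_n\quad(n\ge2).\tag{12}$$

The net current into the line is $2J$, so $J$ is the rate of converted pairs. We may assume $J>0$. Define $z=P_0-P_2$ and

$$m=\frac{1+2x}{2(1-x^2)},\qquad\nu_0=\frac{1+3x}{1+2x},\qquad\nu_2=\frac2{1+2x}+\sum_{n=2}^{n_{\max}}x^{n-2}.$$

Equation (12) and normalization give

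$$P_2=\frac{mJ}\kappa+\frac{x^2z}{1-x^2},\qquad 1=\nu_0P_0+\nu_2P_2+P_\Phi=\frac J{J_*}+\frac z{z_{th}}+P_\Phi,\tag{13}$$

where $J_*=\kappa/[m(\nu_0+\nu_2)]$ and $z_{th}=(1-x^2)/\sum_{n\le n_{\max}}x^n$.

*Every Λ cycle without feedback obeys the following bounds. For any temperature and atomic decay, with $\mu=m\Gamma/\kappa$,*

$$\frac1J\ge\frac1{J_*}-\frac{m\mu}{\kappa z_{th}}\,\mathrm e^{-1-z_{th}/\mu}.\tag{14}$$

*For $\Gamma=0$ and $x\le1/2$ there is a bound independent of $\kappa$,*

$$J\le\frac{\Omega_0\sqrt{\kappa/(m\kappa_2)}}{\sqrt{6\mathrm e\nu_0}+\sqrt{2\nu_2-4}}.\tag{15}$$

*For $\Gamma=0$ and $T=0$,*

$$\frac1J\ge\frac2\kappa+\frac{4\kappa}{\Omega_0^2}\ge\frac{4\sqrt2}{\Omega_0}.\tag{16}$$

In Eq. (16) the first term is the cost of slow emission and the second is the cost of backaction. The proofs use quantities that the control cannot change and that must return to their initial values after a cycle. This idea was applied to the purity in Ref. [18].

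**Entropy balance.** The entropy rate $\sigma(\rho)=-\mathrm{tr}(\mathcal L\rho\ln\rho)$ averages to zero over a cycle. For every Lindbladian it is convex in $\rho$, as a consequence of the monotonicity of relative entropy [19]. It is also invariant under the rotations $\exp(i\varphi a^\dagger a+i\varphi'|\Phi\rangle\langle\Phi|)$.

Averaging over rotations with $\varphi'=2\varphi$ removes all coherences except $\rho_{\Phi2}$. Further rotations and mixing make this coherence real and reduce it at will. After averaging over time, convexity gives $\sigma(\varrho)\le0$. Here $\varrho$ has populations $P_k$ and a single coherence $\varrho_{\Phi2}=c$, for any $0\le c\le\overline{|\rho_{\Phi2}|}$. The bar denotes the cycle average.

By Eq. (12), the only nonzero diagonal entries of $\mathcal L_\kappa\varrho$ are $J$ at $|0\rangle$ and $-J$ at $|2\rangle$. Its coherence is $-\kappa_2c/2$. Convexity also bounds the atomic part of $\sigma$ from below by its value at $c=0$. Therefore

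$$J\Big[\ln\frac{P_0}{P_2}-F\Big]\ge-P_\Phi\sum_{k=0,2}\gamma_k\ln\frac{P_k}{P_\Phi},\tag{17}$$

where

$$F=(\ln B)_{22}+\frac{\kappa_2c}J(\ln B)_{\Phi2},\qquad B=\frac1{P_2}\begin{pmatrix}P_\Phi&c\\c&P_2\end{pmatrix}.$$

Singular states are understood as limits.

**Proof of Eq. (14).** If $z\ge0$, Eq. (13) gives $J\le J_*$. If $z<0$, it gives $P_2\le mJ/\kappa$. Take $c=0$ in Eq. (17), so that $F=0$, and use $\ln(P_2/P_0)\ge-z/P_2$. This yields $-z\le\mu P_\Phi\ln(P_2/P_\Phi)$. Maximizing over $P_\Phi$,

$$-z-z_{th}P_\Phi\le\mu P_2\,\mathrm e^{-1-z_{th}/\mu}.$$

Substitution in Eq. (13) proves the bound.

**Proof of Eq. (15).** For $\Gamma=0$, balance at $|2\rangle$ gives $J=\overline{\mathrm{Im}(\Omega_s\rho_{\Phi2})}$. We may therefore take $c=J/\Omega_0$. Put

$$P=P_\Phi/P_2,\qquad q=c^2/P_2^2,\qquad R=\kappa_2c^2/(JP_2).$$

Positivity gives $q\le P$, and $J\le\kappa_2P_2$ gives $q\le R$. We use $\ln B=\int_0^\infty[(1+s)^{-1}-(B+s)^{-1}]ds$ and substitute $\xi=1/(1+s)$, which gives

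$$F=\int_0^1\frac{R-q\xi}{1-\xi+\xi(P-q\xi)}\,d\xi\ge0.\tag{18}$$

Equation (17) now reads $P_0\ge P_2\mathrm e^F$. We claim that

$$\nu_0\mathrm e^F+P\ge\sqrt{6\mathrm e\nu_0R}+R/2-2.\tag{19}$$

Suppose first that $d=P-R\ge0$. The integrand in Eq. (18) decreases with $q$, so we may set $q=R$. The Cauchy–Schwarz inequality gives

$$F\ge R\int_0^1\frac{d\xi}{1+R\xi+d\,\xi/(1-\xi)}\ge\frac{R\,\big[\int_0^1(1-\xi)\,d\xi\big]^2}{\frac13+\frac R{12}+\frac d6}=\frac{3R}{X},$$

with $X=4+R+2d$. Use $\mathrm e^F\ge\mathrm eF$ and $P=(X+R-4)/2$. Minimizing over $X$ proves Eq. (19).

Suppose next that $P<R$. Split the numerator in Eq. (18) as $(P-q\xi)+(R-P)$. The first part contributes at least $\ln(1+P)$, its value at $q=P$. The second contributes at least $2(R-P)/(1+P)$, by Jensen's inequality. Hence $\mathrm e^F\ge1+2R-P$. Since $\nu_0\ge1$, the left side of Eq. (19) is at least $\nu_0(1+R)+R$. This is its value at $P=q=R$, which the first case covers.

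Equations (13) and (19), together with $\nu_2\ge2$, give

$$1/P_2\ge\nu_2-2+R/2+\sqrt{6\mathrm e\nu_0R}\ge\sqrt R\,\big(\sqrt{2\nu_2-4}+\sqrt{6\mathrm e\nu_0}\big).$$

Finally, $z\ge0$ implies $P_2^2R\ge m\kappa_2J^2/(\kappa\Omega_0^2)$, and Eq. (15) follows.

**Proof of Eq. (16).** Let $V=\mathrm{tr}(\Pi\rho\Pi)^2-\frac12(1-\rho_{11})^2$ and $n=\rho_{11}+2\rho_{22}$. The control does not change $V$, and the master equation gives

$$\dot V/\kappa=n(1-n)-4|\rho_{02}|^2-4|\rho_{\Phi2}|^2-2\rho_{11}\rho_{\Phi\Phi}.\tag{20}$$

On a cycle with $J>0$, $\rho_{11}$ never vanishes. Averaging $d\ln\rho_{11}/dt=\kappa(2\rho_{22}/\rho_{11}-1)$ gives $\overline{\rho_{22}/\rho_{11}}=1/2$. Positivity and the Cauchy–Schwarz inequality then give

$$\frac{J^2}{\Omega_0^2}\le\overline{|\rho_{\Phi2}|}^{\,2}\le\overline{\rho_{11}\rho_{\Phi\Phi}}\;\,\overline{\rho_{22}/\rho_{11}}=\tfrac12\overline{\rho_{11}\rho_{\Phi\Phi}}.$$

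The average of Eq. (20) therefore implies $\bar n(1-\bar n)\ge8J^2/\Omega_0^2$. With $\bar n=2J/\kappa$, this is Eq. (16).

### 3.4 Constant drives are nearly optimal

We extend the steady state of Ref. [9] to finite temperature. For constant real fields and $n_{\max}=2$, the coherences obey

$$\begin{aligned}(x\kappa+\Gamma-2i\Delta)\rho_{0\Phi}&=i[\Omega_p(P_0-P_\Phi)+\Omega_s\rho_{02}],\\(\kappa_2+\Gamma+2i\Delta)\rho_{\Phi2}&=i[\Omega_s(P_\Phi-P_2)-\Omega_p\rho_{02}],\\(2+x)\kappa\,\rho_{02}&=i[\Omega_s\rho_{0\Phi}-\Omega_p\rho_{\Phi2}].\end{aligned}\tag{21}$$

This linear system is closed by Eq. (13) and the fluxes

$$\Omega_p\,\mathrm{Im}\rho_{0\Phi}=J+\gamma_0P_\Phi,\qquad\Omega_s\,\mathrm{Im}\rho_{\Phi2}=J-\gamma_2P_\Phi.$$

The steady state is unique, because every nonzero subspace invariant under the jumps and the no-jump evolution contains $|0\rangle$.

For the case study, take $\Omega_p=\Omega_s=\Omega_0$ and $\Delta=6\Omega_0$. The solution has $z=0.0224$, $P_\Phi=0.0115$ and $J=0.400\kappa$. This is 96% of the bound (14).

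For $\Gamma=\Delta=0$ and $\Omega_p=\Omega_s=\Omega_0$, the solution has $\rho_{02}=0$. No further coherences are then generated, so for every $n_{\max}$

$$\frac1J=\frac1{J_*}+\frac m\kappa+\frac1{\Omega_0^2}\Big[\kappa_2+(\kappa_2+x\kappa)\Big(\frac1{z_{th}}+\frac{x^2}{1-x^2}\Big)\Big].\tag{22}$$

At 50 mK and $\kappa=0.8\Omega_0$, this gives $J=0.133\Omega_0$ for four levels and $0.119\Omega_0$ for the infinite ladder. Both exceed 81% of the corresponding bound (15).

For $T=\Gamma=\Delta=0$, $\Omega_s=\Omega_0$ and $\Omega_p^2=r\Omega_0^2$, Eq. (21) gives

$$\frac1J=\frac{1+r+1/(2r)}\kappa+\frac{4\kappa}{\Omega_0^2}.$$

At $r=1/\sqrt2$ and $\kappa=0.78\Omega_0$ we find $J=0.161\Omega_0$. This is 91% of the largest value allowed by Eq. (16).

Table 2 lists the extra current $j_T=\kappa(\bar n-n_{th})$ used in Ref. [12]. For four levels at 50 mK, Eq. (13) gives $j_T=2.026J-0.157\kappa P_\Phi$.

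| Protocol | $\kappa/\Omega_0$ | $j_T/\Omega_0$ |
|---|---|---|
| STIRAP, 0.86 pairs in a time $425/\Omega_0$ [12] | 1/75 | 0.0040 |
| Constant detuned drive | 1/75 | 0.0108 |
| Any Λ cycle, Eq. (14) | 1/75 | ≤ 0.0113 |
| Constant resonant drive, $\Gamma=0$ | 0.8 | 0.229 |
| Any Λ cycle, $\Gamma=0$, Eq. (15) | any | ≤ 0.334 |

*Table 2. Extra current in the four-level model at 50 mK, for equal peak Stokes amplitude.*

### 3.5 Concluding remarks

With the meter of Ref. [12], optimal pump–Stokes control can increase the current by a factor between about 2.7 and 2.8. A stronger meter raises it more than fiftyfold, although over a wider band. Neither change removes the $N^2$ cost of detection. A one-photon seed lowers the number of cycles to $O(N)$, and integrated gain lowers it to $O(1)$, with no probe qubit and no switchable meter.

These statements concern the model of Sect. 2, and Eq. (11) is proved only at zero temperature. The model omits excited Rabi states. They may matter for the resonant constant drive, where $P_\Phi\approx1/3$.

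The exact vanishing of the seeded signals needs no truncation. It does not cover stray coupling of the mode to the $u$–$g$ transition, or of the atomic drive to the $g$–$e$ transition. Such couplings can open another pair channel [20] and must be suppressed by design, as in Ref. [11]. Stray coupling to the mode also makes the ladder weakly anharmonic, which limits $G$. Finding that limit requires the multilevel Hamiltonian of a specific circuit, whereas the version of Eq. (10) uses only a few photons.

#### Data availability statement

No experimental or simulated data were produced. All numbers are evaluations of the formulas above, apart from those taken from Ref. [12].

## References

1. P. Forn-Díaz et al., Rev. Mod. Phys. **91**, 025005 (2019).
2. A. F. Kockum et al., Nat. Rev. Phys. **1**, 19 (2019).
3. C. Ciuti, G. Bastard, I. Carusotto, Phys. Rev. B **72**, 115303 (2005).
4. G. Orlando, D. Lamberto, F. Nori, S. Savasta, arXiv:2604.10406 (2026).
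5. N. Lambert et al., arXiv:2605.20703 (2026).
6. J. Lolli et al., Phys. Rev. Lett. **114**, 183601 (2015).
7. R. Stassi et al., Phys. Rev. Lett. **110**, 243601 (2013).
8. O. Di Stefano et al., New J. Phys. **19**, 053010 (2017).
9. J.-F. Huang, C. K. Law, Phys. Rev. A **89**, 033827 (2014).
10. G. Falci et al., Fortschr. Phys. **65**, 1600077 (2017).
11. L. Giannelli, E. Paladino, M. Grajcar, G. S. Paraoanu, G. Falci, Phys. Rev. Research **6**, 013008 (2024).
12. L. Giannelli, G. Anfuso, M. Grajcar, G. S. Paraoanu, E. Paladino, G. Falci, Eur. Phys. J. Spec. Top. **232**, 3387 (2023); arXiv:2306.05200.
13. M. Liscidini, J. E. Sipe, Phys. Rev. Lett. **111**, 193602 (2013).
14. G. Bodenhausen, H. Kogler, R. R. Ernst, J. Magn. Reson. **58**, 370 (1984).
15. G. Kirchmair et al., Nature **495**, 205 (2013).
16. Z. Leghtas et al., Phys. Rev. A **87**, 042315 (2013).
17. H. M. Wiseman, G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010), Ch. 4.
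18. S. Sauer, C. Gneiting, A. Buchleitner, Phys. Rev. Lett. **111**, 030405 (2013).
19. H. Spohn, J. Math. Phys. **19**, 1227 (1978).
20. G. Falci, A. Ridolfo, P. G. Di Stefano, E. Paladino, Sci. Rep. **9**, 9249 (2019).
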